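\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{restated}[1]
{\renewcommand{\repname}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\cC{{\mathcal C}}
\def\cS{{\mathcal S}}

\begin{document}

\title{Rips theorems for median spaces via local cubulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a finitely presented group acting properly on a median space of rank two acts properly and cocompactly on a CAT(0) square complex. This settles the rank two case of two questions of Chatterji and Dru\c tu about proper actions. In every finite rank, we show that a group acting geometrically on a locally polytopal median space acts properly on a CAT(0) cube complex, and cocompactly if the group is hyperbolic. Groups acting geometrically on median ER homology manifolds are always cocompactly cubulated.
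\end{abstract}

Rips theory turns a stable action of a finitely presented group on an $\R$-tree into an action on a simplicial tree \cite{BF,GLP}. Chatterji, Dru\c tu and Haglund asked for a similar passage from median spaces to CAT(0) cube complexes \cite[Question 1.11]{CDH}. Chatterji and Dru\c tu showed that there is none in infinite rank, even for geometric actions, and they left two questions in finite rank \cite[\S1.b, \S1.d]{CD}.
\begin{itemize}
\item[(A)] Is there a Rips-type theorem for stable (for instance, proper) actions of finitely presented groups on median spaces of finite rank?
\item[(B)] Does a group acting geometrically on a median space of finite rank act geometrically on a CAT(0) cube complex?
\end{itemize}
Our first result answers (A) for proper actions, and (B), in the first rank beyond trees.

\begin{restated}{RankTwo}
A finitely presented group that acts properly on a median space of rank at most two acts geometrically on a CAT(0) cube complex of dimension at most two.
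\end{restated}

The space is not assumed to be complete, connected or locally compact, and the orbits may be distorted. Both hypotheses are needed. The lamplighter group acts properly on a product of two trees. The $(3,3,3)$ triangle group acts properly on $(\R^3,\ell_1)$ but is not cocompactly cubulated \cite{Hagen}.

The proof uses a construction from Bestvina, Bromberg and Sageev \cite{BBS}. Extending a theorem of Bowditch \cite{Bow18}, they show that a median structure on an ER homology manifold is cubulated near each point, although it need not be cubulated globally. They then build metrics by assigning widths to the hyperplanes of finite pieces. In the presence of a cocompact group, we choose new widths that make the local cubulations fit together.

\begin{restated}{LocalToGlobal}
If $G$ acts geometrically on a connected, locally cubulated median space $X$ of finite rank, then $G$ acts geometrically on a CAT(0) cube complex locally homeomorphic to $X$.
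\end{restated}

In particular, (B) has a positive answer for ER homology manifolds. In rank two we use finite presentability, in place of the manifold hypothesis, to produce a local cubulation.

In higher rank we allow a larger class of spaces. Call a median space \emph{locally polytopal} if every point has a neighborhood contained in the convex hull of a finite set. For example, the strip $|y-\lambda x|\le 1$ in $(\R^2,\ell_1)$, with $\lambda>0$, is locally polytopal but not locally cubulated. We prove that a form of local cubulation survives for the walls of such a space, and deduce the following.

\begin{restated}{HigherRank}
Let $G$ act geometrically on a connected, locally polytopal median space of finite rank. Then $G$ acts on a CAT(0) cube complex with quasi-isometrically embedded orbits, finitely many orbits of hyperplanes, and finitely generated undistorted hyperplane stabilizers. If $G$ is hyperbolic, this action is geometric.
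\end{restated}

This falls short of a full answer in rank three and above. There we treat neither non-cocompact actions nor spaces that fail to be locally polytopal. For non-hyperbolic $G$ we do not claim that the cube complex in Theorem \ref{HigherRank} is finite dimensional.

As far as we know, the previous results toward (A) and (B) are these. Casals-Ruiz and Kazachkov \cite{CK} proved a Rips theorem for free, essentially free, co-special actions on real cubings. Fioravanti \cite{FioTits} proved a Tits alternative in finite rank. Messaci \cite{Messaci} classified the homogeneous, connected, locally compact median spaces of finite rank. Our rank two argument uses Dunwoody's tracks \cite{Dunwoody}, and its closest relative is Guirardel's work on the core of two geometric trees \cite{Guirardel}. Replacing real weights by integers is a standard device for measured laminations \cite{MS}. Proposition \ref{Chains} is modeled on Imanishi's theorem for systems of isometries \cite{GLP}.

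Section \ref{Prelim} contains background on cuts and box complexes. Theorem \ref{LocalToGlobal} is proved in Section \ref{Global} and Theorem \ref{RankTwo} in Section \ref{Two}. Section \ref{Walls} describes the local structure of walls in higher rank, and Section \ref{Higher} proves Theorem \ref{HigherRank}.

Throughout, a \emph{median space} is a median metric space and actions are isometric. A \emph{proper} action is a metrically proper one. A \emph{geometric} action is a proper cocompact action on a proper metric space. Balls are closed.

\section{Median space preliminaries}
\label{Prelim}

\subsection{Basic facts}

We write $xyz$ for the median. A \emph{halfspace} is a convex set $h$, neither empty nor everything, whose complement $h^*$ is convex. Two subsets $h,k$ of a set \emph{cross} if the four \emph{quadrants} $h\cap k$, $h\cap k^*$, $h^*\cap k$, $h^*\cap k^*$ are nonempty. We use the following facts about a median space $X$; see \cite{Bow24,CDH,FioRoller,Roller}.

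\begin{itemize}
\item[(F1)] A finite set generates a finite subalgebra. This is the vertex set of a CAT(0) cube complex, and its halfspaces extend to $X$. The edges dual to a hyperplane have a common length, called its \emph{width}. The distance between two vertices is the total width of the hyperplanes separating them.
\item[(F2)] The rank is the largest number of pairwise crossing halfspaces.
\item[(F3)] Closures of convex sets are convex. If $X$ is complete and $C$ is closed, convex and nonempty, each $x$ has a \emph{gate} $g\in C$, with $d(x,c)=d(x,g)+d(g,c)$ for all $c\in C$. The gate map is 1-Lipschitz and preserves medians.
\item[(F4)] If $X$ is complete and connected, it is geodesic. It is then simply connected by \cite[Proposition 3.3]{BBS}.
\item[(F5)] If $X$ is complete of rank $r<\infty$, then bounded sets have bounded convex hulls, and every interval embeds isometrically in $(\R^r,\ell_1)$.
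\end{itemize}

\subsection{Cuts}

Let $G$ act on $X$, and let $Y$ be a countable $G$-set with an equivariant map to $X$. A \emph{cut} is a subset of $Y$ other than $\emptyset$ and $Y$. We say $h$ \emph{cuts} $F$ if both $h$ and $h^*$ meet $F$. Give the set of cuts the topology induced from $2^Y$. It is covered by the compact open sets
$$\cC(x|y)=\{h: x\in h,\ y\notin h\}.$$
Crossing is an open condition on pairs of cuts. A \emph{trace} is a cut which is the preimage of a halfspace of $X$. The next lemma is a form of the measured wall structure of \cite{CDH}.

\begin{lemma}\label{Measure}
There is a Radon measure $\mu$ on cuts, invariant under $G$ and under complementation, with $\mu\,\cC(x|y)=d(x,y)$. Its support is the set of traces.
\end{lemma}

\begin{proof}
Let $F\subset Y$ be finite and let $A$ be a nonempty proper subset of $F$. Choose a finite subalgebra containing the image of $F$. Assign to $\{h:h\cap F=A\}$ the total width of its oriented hyperplanes that induce $A$. By (F1), enlarging the subalgebra does not change this number. We get a finitely additive function on compact open sets, hence a Radon measure. One of these basic sets has positive measure exactly when it contains a trace. Finally, the traces form a closed set, since the halfspaces together with $\emptyset$ and $X$ form a compact subset of $2^X$.
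\end{proof}

\subsection{Box complexes}

As in \cite{BBS}, a \emph{box} is a finite product of compact intervals with the $\ell_1$ metric. A box in $X$ is a convex subset isometric to one. We call $X$ \emph{locally cubulated} if every point has a neighborhood which is a finite union of boxes. A \emph{box complex} is a finite CAT(0) cube complex with a positive width for each hyperplane, carrying the resulting $\ell_1$ metric. We \emph{subdivide} it by splitting hyperplanes into parallel copies with the same total width.

The following is the construction in \cite[\S7.1]{BBS}.

\begin{lemma}\label{Boxes}
Let $X$ be complete, connected and locally cubulated. Every nonempty compact convex $C\subset X$ is a box complex. Any finite subalgebra of $C$ containing its vertex set is the vertex set of a subdivision.
\end{lemma}

\begin{proof}
A closed convex subset of a box is a box, so $C$ is a finite union of boxes $B$. Let $V\subset C$ be a finite subalgebra containing their corners. Each $V\cap B$ is a grid, whose cells span cubes of $V$.

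Conversely, let $u,v$ be opposite corners of a cube of $V$. The interval $[u,v]$ is the product of the intervals spanned by the edges at $u$. Some $B$ contains $u$ together with a point of this product that differs from $u$ in every coordinate. The gate of $v$ in $B$ then also differs from $u$ in every coordinate. It is the median of $v$ and two corners of $B$, so it lies in $V\cap[u,v]$, and hence equals $v$.

Thus the cubes of $V$ are exactly the grid cells. Enlarging $V$ only subdivides them. Since any two points of $C$ can be made vertices, (F1) identifies the metric.
\end{proof}

For a hyperplane $e$ of $C$, fix a dual edge $[u,v]$ and put $t_e(x)=d(u,uvx)$. Then
\begin{equation}\label{Distance}
d(x,c)=d(x,C)+\sum_e|t_e(x)-t_e(c)|\qquad (x\in X,\ c\in C).
\end{equation}

We will change widths by means of the following observation.

\begin{lemma}\label{Integers}
Given finitely many positive real numbers, there is an additive map $\phi:\R\to\Q$ sending each of them to a positive integer.
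\end{lemma}

\begin{proof}
Send a $\Q$-basis of their span to nearby rationals, clear denominators, and extend $\Q$-linearly.
\end{proof}

\section{From local to global cubulations}
\label{Global}

\begin{thm}\label{LocalToGlobal}
If $G$ acts geometrically on a connected, locally cubulated median space $X$ of finite rank, then $G$ acts geometrically on a CAT(0) cube complex locally homeomorphic to $X$.
\end{thm}

\begin{proof}
Choose a compact convex set $C$ whose translates cover $X$, and make it a box complex with vertex set $V$. The set $S=\{g\in G:gC\cap C\ne\emptyset\}$ is finite. Choose a compact convex $C^+$ containing $gC$ for all $g\in S$. Make it a box complex whose vertex set $V^+$ contains all these $gV$. For $g\in S$, the set $gC$ is then a convex subcomplex of $C^+$, subdividing its original structure.

Apply Lemma \ref{Integers} to the widths of $C^+$. Let $Q$ and $Q^+$ be obtained from $C$ and $C^+$ by applying $\phi$ to all widths and then subdividing into unit cubes. Rescaling each box gives a homeomorphism $C^+\to Q^+$. Since $\phi$ is additive, each $g\in S$ gives an isometric cubical embedding $j_g:Q\to Q^+$. It extends $v\mapsto gv$ on $V$, and its image corresponds to $gC$.

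We need an equivariant description of how these images overlap. For $g\in G$, $q\in Q$ and $x\in X$, set
$$f_{g,q}(x)=\phi\big(d(x,gC)\big)+\sum_e\big|\phi(t_e(g^{-1}x))-t_e(q)\big|,$$
where $e$ runs over the hyperplanes of $C$ and $t_e(q)$ is measured in $Q$. If $g\in S$ and $x\in V^+$, then by \eqref{Distance} this is the distance from $x$ to $j_g(q)$ in $Q^+$. Also, $j_g(q)$ is the only point of $Q^+$ with these distances to $gV$, since they determine each coordinate $t_e$ and then the distance to $j_g(Q)$.

Define a relation on $G\times Q$ by
$$(g,q)\sim(g',q')\iff gC\cap g'C\neq\emptyset\ \text{ and }\ f_{g,q}=f_{g',q'}\text{ on }gV.$$
It is $G$-invariant, and for $g,g'\in S$ it says exactly that $j_g(q)=j_{g'}(q')$. It is therefore an equivalence relation: to check symmetry or transitivity, translate so that all group elements involved lie in $S$. Let $X'$ be the quotient and let $Q_g$ be the image of $\{g\}\times Q$. Then $X'$ is a cube complex on which $G$ acts properly discontinuously and cocompactly.

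Only the $Q_g$ with $g\in S$ meet $Q_1$, and their union is isomorphic to $\bigcup_{g\in S}j_g(Q)$. This union contains a neighborhood of $j_1(Q)$ in $Q^+$, because $\bigcup_{g\in S}gC$ contains a neighborhood of $C$. So vertex links in $X'$ are flag, and $X'$ is locally homeomorphic to $X$.

The covers $\{gC\}$ and $\{Q_g\}$ have the same nerve. This nerve is simply connected, since $X$ is simply connected and the $gC$ are path connected. Nonempty intersections of the $Q_g$ are convex subcomplexes of $Q^+$, so $X'$ is homotopy equivalent to the nerve. By Gromov's link condition, $X'$ is CAT(0).
\end{proof}

By \cite[Theorem 6.1]{BBS}, every point of an ER homology manifold with a continuous median has a neighborhood which is a finite union of convex cubes. For a median metric these cubes are boxes. We obtain

\begin{cor}
A group acting geometrically on a median space which is an ER homology $n$-manifold acts geometrically on a CAT(0) cubical homology $n$-manifold. If the first space is a manifold, so is the second.
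\end{cor}

\section{The Rips theorem in rank two}
\label{Two}

\begin{thm}\label{RankTwo}
A finitely presented group that acts properly on a median space of rank at most two acts geometrically on a CAT(0) cube complex of dimension at most two.
\end{thm}

Let $G$ and $X$ be the group and the space. We may assume $G$ is infinite. Let $K$ be the 2-skeleton of a simply connected Rips complex of $G$, with vertex set $Y=G$. An orbit map gives a pseudometric $d$ on $Y$ with finite balls, and a measure $\mu$ as in Lemma \ref{Measure}. Let $L$ bound the $d$-length of the edges of $K$.

We will replace $X$ by a locally cubulated space. There are four steps.
\begin{enumerate}
\item Split the traces into connected cuts.
\item Show that crossings between these can be detected locally.
\item Associate a box complex to each finite subset of $Y$.
\item Show that $G$ acts cocompactly on the union of these complexes.
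\end{enumerate}

\paragraph{Step 1.}
For a cut $h$, let $\delta h$ be the set of edges with exactly one endpoint in $h$. Two edges of $\delta h$ are adjacent if they lie in a common triangle. We call $h$ \emph{connected} if $\delta h$ is connected under this relation.

\begin{lemma}\label{Quadrants}
If connected cuts $h$ and $k$ cross, then $\delta h\cap\delta k\neq\emptyset$. Moreover, each quadrant contains a vertex of a simplex that has an edge in $\delta h\cap\delta k$.
\end{lemma}

\begin{proof}
Suppose $\delta h\cap\delta k=\emptyset$. After taking complements, all edges of $\delta h$ lie in $k^*$ and all edges of $\delta k$ lie in $h^*$. Then no edge leaves $h\cap k$, so this quadrant is empty, a contradiction.

For the second claim, consider the quadrant $h\cap k$ and an edge $e_0$ leaving it, say $e_0\in\delta h$. Take a shortest sequence $e_0,\dots,e_m$ of successively adjacent edges of $\delta h$ with $e_m\in\delta k$. If $m=0$ we are done. Otherwise $e_0,\dots,e_{m-1}$ all lie in $k$, and the endpoint of $e_{m-1}$ in $h$ is the required vertex.
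\end{proof}

Each component $c$ of $\delta h$ is a mod 2 cocycle. Since $K$ is simply connected, there is a unique cut $h_c$ with $\delta h_c=c$ that agrees with $h$ on the endpoints of $c$. We call the $h_c$ the \emph{components} of $h$. The component through a given edge is a Borel function of $h$, so we may define a $G$-invariant measure by
$$\hat\mu(A)=\int\#\{\text{components of $h$ in }A\}\,d\mu(h).$$
Put $\hat d(x,y)=\hat\mu\,\cC(x|y)$. This agrees with $d$ on edges, so $\hat\mu$ is Radon. Summing along an edge path gives
$$1_h(x)-1_h(y)=\sum_c\big(1_{h_c}(x)-1_{h_c}(y)\big),$$
so $\hat d\geq d$. Let $\Omega$ be the support of $\hat\mu$. Components of traces are dense in it.

If components of $h$ and $k$ cross, then $h$ and $k$ cross. Indeed, they agree with those components on the simplices in Lemma \ref{Quadrants}. Since crossing is an open condition, (F2) shows that \emph{no three elements of $\Omega$ pairwise cross}.

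\paragraph{Step 2.}
Here we use properness.

\begin{lemma}\label{LocalCrossing}
Each nonempty finite $F\subset Y$ lies in a finite $F^+\subset Y$ with the following property. If $h,k\in\Omega$ cross and both cut $F$, then all four quadrants meet $F^+$. If in addition $h,k$ are connected, then some edge of $\delta h\cap\delta k$ has its endpoints in $F^+$.
\end{lemma}

\begin{proof}
By density, it is enough to treat connected $h,k$. Let $\{x,y\}\in\delta h\cap\delta k$ and fix $a\in F$. A cut that contains $x$ and $y$ and misses $F$ crosses both $h$ and $k$. The set of such cuts therefore has measure zero. But its measure is at least
$$\hat d(x,a)-L-\sum_{b\in F}\hat d(a,b).$$
Thus $d(x,a)$ is bounded in terms of $F$, and only finitely many edges $\{x,y\}$ can occur. Add to $F$ the vertices of all simplices containing these edges, and apply Lemma \ref{Quadrants}.
\end{proof}

\paragraph{Step 3.}
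Fix a finite $E\supset F^+$. Sort the elements of $\Omega$ that cut $F$ into classes according to their intersection with $E$. Each class is open in $\Omega$, so it has positive measure. Let $X_F$ be the CAT(0) cube complex dual to the resulting finite family of cuts of $E$ \cite{CN,Nica}. Give each hyperplane the measure of its class as width. This is a box complex of dimension at most two.

By Lemma \ref{LocalCrossing}, each class is totally ordered by inclusion. Consider two classes that are neither equal nor complementary. At least three of their quadrants meet $E$, so by the same lemma the crossing or nesting of their elements is determined on $E$. Hence enlarging $E$ only subdivides $X_F$, and the metric space $X_F$ does not depend on $E$.

If $F\subset F'$, using one large $E$ identifies $X_F$ with the convex hull of $F$ in $X_{F'}$. The union $\hat X=\bigcup_F X_F$ is thus a geodesic median space of rank at most two. The group $G$ acts on it, and the induced pseudometric on $Y$ is $\hat d$.

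\paragraph{Step 4.}
We claim that $\hat X$ is the union of the $X_e$, where $e$ runs over the edges of $K$, viewed as two-point sets.

Suppose first that a point $p$ lies in a square of some $X_F$. Subdivide so that $X_F$, and all $X_e$ with $e\subset F^+$, are subcomplexes of $X_{F^+}$. Choose connected cuts in the two classes dual to a square of $X_F$ containing $p$. By Lemma \ref{LocalCrossing}, they both cut some edge $e\subset F^+$. So both hyperplanes cross the convex subcomplex $X_e$, and they must cross each other inside it. In dimension two, a pair of hyperplanes crosses in only one square. Therefore $p\in X_e$.

Now suppose $p$ lies in no square of any $X_F$. Choose $F$ spanning a connected subgraph of $K$ so that $p$ lies in an edge of $X_F$. This is the only edge dual to its hyperplane. That hyperplane separates the ends of some edge $e\subset F$ of $K$, so again $p\in X_e$. This proves the claim.

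The $X_e$ are compact, of diameter at most $L$, and fall into finitely many orbits. Since $\hat d\ge d$, each bounded set meets only finitely many of them. So $\hat X$ is proper and locally cubulated, and $G$ acts geometrically on it. Theorem \ref{LocalToGlobal} now proves Theorem \ref{RankTwo}. \qed

\section{The local structure of walls in higher rank}
\label{Walls}

\subsection{Standing assumptions}

From now on, $G$ acts geometrically on a connected, locally polytopal median space $X$ of rank $r$, where $1\le r<\infty$. By cocompactness, after rescaling the metric we may choose a $G$-invariant, locally finite set $Y\subset X$ such that every $x\in X$ is an interior point of the convex hull of $Y\cap B(x,1)$. All cuts and traces refer to this $Y$.

For a halfspace $h$, the set $\partial h=\overline h\cap\overline{h^*}$ is closed, convex and nonempty. Put
$$Y(h)=\{y\in Y: h\text{ cuts }Y\cap B(y,3)\}.$$
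This set depends only on the trace of $h$.

\begin{lemma}\label{Shadow}
Each point of $Y(h)$ is within $3$ of $\partial h$, and each point of $Y$ within $1$ of $\partial h$ lies in $Y(h)$. Any $y,y'\in Y(h)$ are joined by a sequence in $Y(h)\cap B(y,d(y,y')+10)$ with steps of length at most $4$.
\end{lemma}

\begin{proof}
A geodesic from $h$ to $h^*$ meets $\partial h$, which gives the first claim. If $z\in\partial h$, then $h$ cuts $Y\cap B(z,1)$, since otherwise a neighborhood of $z$ would lie on one side. This gives the second claim. For the third, follow a geodesic in $\partial h$.
\end{proof}

\begin{lemma}\label{Diverge}
Let $n\ge10$. Suppose distinct traces $h,k$ agree on $B(y,n)$ for some $y\in Y(h)$. Then for some $y'\in Y(h)$ they agree on $B(y',n)$ but not on $B(y',n+4)$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{Shadow}, they agree on the $n$-neighborhood of $Y(h)$. The same lemma applied to $k$ then gives $Y(k)=Y(h)$. So $h$ and $k$ separate the same pairs of points of $Y$ at distance at most $3$. These pairs form a connected graph, so $h=k$.
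\end{proof}

\subsection{Chains of walls}

Let $\mu$ be the measure of Lemma \ref{Measure}. Let $\nu$ be its non-atomic part, and let $\Omega$ now denote the support of $\nu$. For $h\in\Omega$ and $y\in Y(h)$, the \emph{cylinder of level $n$ at $y$} containing $h$ is the set of elements of $\Omega$ that agree with $h$ on $B(y,n)$. We always take $n\geq10$.

Cylinders are compact and open, and there are finitely many orbits of them at each level. As $n\to\infty$ they form a neighborhood basis of $h$, with measures tending to $0$. Two elements of a cylinder are nested or cross. A cylinder that contains $h\subset k$ also contains
$$[h,k]=\{l\in\Omega:h\subset l\subset k\}.$$

A \emph{chain} is a set of cuts totally ordered by inclusion. The halfspaces separating the ends of an additive (that is, rank one) interval form a chain. So the next proposition is the counterpart of two steps in \cite{BBS}: additive intervals exist, and locally there are finitely many of them. The invariant measure replaces the manifold hypothesis.

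\begin{prop}\label{Chains}
For all large $n$, every cylinder of level $n$ is a chain.
\end{prop}

\begin{proof}
We may assume $\Omega\neq\emptyset$. The \emph{rank} of a subset of $\Omega$ is the largest number of pairwise crossing elements in it. Let $\rho(h)\le r$ be the least rank of a neighborhood of $h$, and let $\rho$ be the maximum of $\rho(h)$. The set $Z=\{h:\rho(h)=\rho\}$ is closed and $G$-invariant. By compactness, we may fix $n$ so that all cylinders of level $n$ have rank at most $\rho$. We assume $\rho\ge2$ and seek a contradiction.

Call a set of $\rho$ pairwise crossing elements a \emph{frame}. We first observe:
\begin{quote}
$(*)$ If $z\in Z$ lies in a cylinder $U$ of level $n$, then $z$ is nested with every element of $U$.
\end{quote}
Indeed, an element of $U$ crossing $z$ would cross all members of a frame near $z$, giving $U$ rank at least $\rho+1$.

Fix $z_0\in Z$. By $(*)$, a frame near $z_0$ lies strictly above $z_0$ or strictly below it. Taking complements if necessary, we may assume that every neighborhood of $z_0$ contains a frame above $z_0$. There are two cases.

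\medskip\noindent\emph{Case 1: every neighborhood of $z_0$ contains an element of $Z$ strictly above $z_0$.}

Call a pair $z\subsetneq z'$ in $Z$ a \emph{gap} if it lies in a cylinder of level $n$ and no element of $Z$ is strictly between. By Lemma \ref{Diverge}, at some point $y$ the two ends of a gap share a cylinder of level $n$ but lie in different cylinders of level $n+4$. By $(*)$, $z$ is then the largest element of $Z$ in its cylinder of level $n+4$, and $z'$ is the smallest in its own. So there are finitely many orbits of gaps.

Let $U_0\ni z_0$ be a cylinder of high level, and pick $z_1\in Z\cap U_0$ strictly above $z_0$. Choose a member $k$ of a frame in $U_0$ above $z_0$, so close to $z_0$ that it does not contain $z_1$. By $(*)$, we have $k\subset z_1$ and $k\notin Z$. The compact chain $Z\cap U_0$ has a largest element $z$ below $k$ and a smallest element $z'$ above $k$. These form a gap. By $(*)$ again, $[z,z']$ contains a neighborhood of $k$. Hence
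$$0<\nu[z,z']\le\nu(U_0).$$
The right side can be made arbitrarily small, which is impossible with finitely many orbits of gaps.

\medskip\noindent\emph{Case 2: some cylinder $U_0\ni z_0$ of level at least $n$ contains no element of $Z$ strictly above $z_0$.}

Let $k\in U_0$ be strictly above $z_0$. By Lemma \ref{Diverge}, there are cylinders $U\supset U'\ni z_0$ of levels $n$ and $n+4$, at a common point, with $k\in U\setminus U'$. We claim that $z_0$ is the largest element of $Z\cap U'$. A larger one $z$ would be nested with $k$. But $z\subset k$ gives $z\in U_0$, and $k\subset z$ gives $k\in U'$.

Choose a frame in $U'$ above $z_0$. Choose open neighborhoods $T_1,\dots,T_\rho\subset U'$ of its members, all above $z_0$, so that elements of different $T_i$ cross. Since $U'$ determines $z_0$, we can arrange that $\min_i\nu(T_i)$ depends only on the orbit of $U'$. It is then bounded below by some $\epsilon>0$ independent of $k$.

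No element of $T_i$ contains $k$, since $k\notin U'$. As $U$ has rank at most $\rho$, some $T_i$ has no element crossing $k$. This $T_i$ lies in $[z_0,k]$, so $\nu[z_0,k]\ge\epsilon$. Taking $k$ close to $z_0$ gives a contradiction.
\end{proof}

\section{The Rips theorem in higher rank}
\label{Higher}

\begin{thm}\label{HigherRank}
Let $G$ act geometrically on a connected, locally polytopal median space of finite rank. Then $G$ acts on a CAT(0) cube complex with quasi-isometrically embedded orbits, finitely many orbits of hyperplanes, and finitely generated undistorted hyperplane stabilizers. If $G$ is hyperbolic, this action is geometric.
\end{thm}

We keep the notation of Section \ref{Walls} and set
$$R=10^4r,\qquad \eta=16/R.$$
As in Section \ref{Global}, we change the widths to integers. The resulting walls agree with walls of $X$ at scale $R$, but they drift away from them at larger scales. Steps 2 and 3 control this drift.

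\paragraph{Step 1.}
We construct the local pieces of the new walls.

\begin{lemma}\label{Sheets}
There is a $G$-set $\cS$ of \emph{sheets}, with a finite-to-one equivariant map $p:\cS\to Y$ and the following data. Each sheet $w$ has a halfspace $h_w$ with $pw\in Y(h_w)$. For each $y\in Y(h_w)\cap B(pw,R)$ it has a continuation $w[y]\in p^{-1}(y)$. Moreover:
\begin{enumerate}
\item $w[pw]=w$, and $h_{w[y]}$ agrees with $h_w$ on $Y\cap B(pw,3R)$.
\item $w[y][y']=w[y']$ whenever $y,y'\in Y(h_w)\cap B(pw,R)$ and $d(y,y')\le R$.
\item For every halfspace $h$ and $y\in Y(h)$, there is a sheet $w$ over $y$ such that $h_w$ agrees with $h$ on $Y\cap B(y,3R)$.
\end{enumerate}
The continuations and the sets $h_w\cap Y\cap B(pw,3R)$ are equivariant.
\end{lemma}

\begin{proof}
Take $n\ge4R$ as in Proposition \ref{Chains}. Apply Lemma \ref{Integers} to the $\nu$-measures of the cylinders of level $n+R$. For each $y$ and each cylinder $P$ of level $n$ at $y$, introduce an ordered set $\cS_P$ of $\phi\nu(P)$ sheets over $y$. For $w\in\cS_P$, let $h_w$ be any halfspace whose trace is in $P$.

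The cylinders of level $n+R$ at $y$ divide the chain $P$ into intervals. Divide $\cS_P$ into consecutive blocks accordingly. Every interval $I\subset P$ that is a union of these cylinders then has a block $\cS_P(I)$ of $\phi\nu(I)$ sheets, and this assignment preserves intersections.

Let $y'\in Y(h_w)\cap B(y,R)$. As $P'$ runs over the cylinders of level $n$ at $y'$, the sets $P\cap P'$ partition $P$ into such intervals. Define $w\mapsto w[y']$ by the order preserving bijections
$$\cS_P(P\cap P')\to\cS_{P'}(P\cap P').$$
Item 1 holds because $n\geq 4R$. Since $\phi\nu$ is additive, these bijections match the blocks of triple intersections $P\cap P'\cap P''$. This gives Item 2.

For Item 3, the set of cuts that agree with $h$ on $Y\cap B(y,3R)$ has positive $\mu$-measure. If it meets $\Omega$, we already have a suitable sheet. Otherwise it contains an atom of $\mu$. There are finitely many orbits of such sets, so finitely many orbits of atoms suffice to meet them all. For each atom $k$ in these orbits and each $y\in Y(k)$, add a sheet $(k,y)$ whose halfspace has trace $k$, and put $(k,y)[y']=(k,y')$. The masses of these atoms are bounded below, so finitely many sheets are added over each $y$.
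\end{proof}

\paragraph{Step 2.}
We show that the new walls are embedded and have approximate gates. Call $w$ and $w[y]$ \emph{adjacent} if $d(pw,y)\le20$. This relation is symmetric. Let $W$ be a component of the resulting graph on $\cS$. By Lemma \ref{Shadow}, $W$ contains $w[y]$ whenever $w\in W$ and $d(pw,y)\le R-10$.

\begin{prop}\label{Gates}
The map $p$ is injective on $W$. Identify $W$ with its image in $Y$.
\begin{enumerate}
\item If $w,w'\in W$ and $d(w,w')\le R$, then $w'$ is a continuation of $w$. In particular, $W$ and $Y(h_w)$ coincide in $B(w,R-10)$.
\item For $x\in X$, let $\pi x$ be a nearest point of $W$. Then for all $w\in W$,
$$d(x,w)\ge d(x,\pi x)+(1-\eta)\,d(\pi x,w)-34.$$
\item Any $w,w'\in W$ are joined in $W$ by at most $d(w,w')+3$ steps of length at most $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $x\in X$ and put $f(w)=d(x,pw)$. A \emph{peak} of a path $w_0,\dots,w_m$ in $W$ is an interior vertex $w_i$ with $f(w_i)\ge f(w_{i-1})$ and $f(w_i)\ge f(w_{i+1})$. We first show that any two sheets of $W$ are joined by a path without peaks.

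Let $w_i$ be a peak. If $d(pw_{i-1},pw_{i+1})\le20$, delete $w_i$. Otherwise choose $z_\pm\in\partial h_{w_i}$ within $3$ of $pw_{i\pm1}$. Then $D=d(z_-,z_+)$ satisfies $14<D\le46$. Join $z_-$ to $z_+$ by a geodesic through the median $xz_-z_+$. This geodesic lies in $\partial h_{w_i}$. Along it, the distance to $x$ first decreases and then increases, at unit speed.

Choose $y,y'\in Y$ within $1$ of the two trisection points, and replace $w_i$ by $w_i[y],w_i[y']$. The new steps have length at most $D/3+4<20$. The new values of $f$ are at most
$$f(w_i)+4-D/3<f(w_i).$$
Each move replaces one value of $f$ by at most two smaller ones. Since $Y$ is locally finite, the process terminates.

On a path without peaks, once $f$ fails to decrease it strictly increases at every later step. It follows that any two local minima of $f$ on $W$ are equal or adjacent.

Now take $x=pw$, and suppose $d(pw,pw')\le R$. Then $f$ is nondecreasing along a path without peaks from $w$ to $w'$. So the path lies over $B(pw,R)$. By induction and Lemma \ref{Sheets}, each of its vertices is a continuation of $w$. This proves injectivity and Item 1.

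For Item 2, let $x$ be arbitrary. We descend from $w$ to a local minimum of $f$. Choose $z\in\partial h_w$ within $3$ of $w$. Let $g$ be the gate of $x$ in $\partial h_w$, and put $u=d(z,g)$.

If $u>R/2$, move a distance $R/2$ along a geodesic from $z$ to $g$, and pick a point of $Y$ within $1$. This point is in $W$. We have moved at most $R/2+4$, and $f$ has dropped by at least $R/2-4$. Repeat from the new point.

Eventually $u\le R/2$ for the current $w$. Let $y$ be a point of $Y(h_w)$ nearest to $x$. Then $d(x,y)\le d(x,g)+1$. Since $y$ is within $3$ of $\partial h_w$, the gate property gives $d(y,g)\le7$. By Item 1, $y$ lies in $W$ and is a local minimum of $f$. This last step has length at most $u+10$ and lowers $f$ by at least $u-4$.

Since $R/2-4\ge(1-\eta)(R/2+4)$, the starting point $w$ satisfies
$$f(w)-f(y)\ge(1-\eta)\,d(w,y)-14.$$
The point $\pi x$ is also a local minimum, so $d(y,\pi x)\le20$. As $f(y)\ge f(\pi x)$, Item 2 follows. Counting the steps when $x=w'$ gives Item 3.
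\end{proof}

Let $K$ now be the flag complex on $Y$ whose edges join points at distance at most $3$. It is simply connected. Indeed, moving vertices to nearest points of $Y$ turns finely triangulated paths and disks in $X$ into paths and disks in $K$. A geodesic between the ends of an edge gives a path homotopic to that edge, because each half of the path lies in the star of one end. Now apply (F4).

Let $c_W$ be the set of edges $\{y,y'\}$ such that $y\in W$ and $h_y$ separates $y$ from $y'$. If a simplex contains such an edge, then by Proposition \ref{Gates} all its vertices are in $W$, and their halfspaces agree on it. Hence $c_W$ is a mod 2 cocycle, with vertex set $W$. It is the coboundary of a partition of $Y$ into two sets, which we call the \emph{wall} of $W$.

\paragraph{Step 3.}
We show that distant points are separated by many walls. Put $c=1/(4r)$ and $T=R/4$.

\begin{prop}\label{Separation}
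Points $a,b\in Y$ at distance $\ell$ are separated by at least $\ell/(4rT)-1$ distinct walls.
\end{prop}

\begin{proof}
Compose the gate map to $[a,b]$ with a suitable coordinate from (F5). This gives a 1-Lipschitz, median preserving map $\alpha:X\to\R$ with $\alpha(b)-\alpha(a)\ge\ell/r$. Let $\gamma$ be a unit speed geodesic from $a$ to $b$. Then $\alpha\gamma$ is nondecreasing. Call a time $t$ \emph{good} if
$$|\alpha\gamma(t')-\alpha\gamma(t)|\ge c\,|t'-t|\quad\text{for all }t'.$$
Every other time lies in a relatively open interval $I$ on which $\alpha\gamma$ increases by less than $c|I|$. A finite cover by intervals has a subcover of multiplicity at most two. So these times have measure at most $2c\ell=\ell/(2r)$ for the Stieltjes measure of $\alpha\gamma$. Since $\alpha\gamma$ is 1-Lipschitz, the good times have Lebesgue measure at least $\ell/(2r)$. We can therefore choose at least $\ell/(4rT)-1$ good times, at distance at least $T$ from each other and from the two ends.

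Consider one of them. Normalize so that it is $0$ and $\alpha\gamma(0)=0$. The halfspace $h=\{\alpha>0\}$ satisfies $\gamma(0)\in\partial h\subset\{\alpha=0\}$. Choose $y_0\in Y$ within $1$ of $\gamma(0)$. Let $W$ be the component of a sheet given by Item 3 of Lemma \ref{Sheets} for $h$ and $y_0$. We claim that
\begin{equation}\label{Escape}
d(\gamma(t),W)\ge c|t|/2\qquad\text{for }|t|\ge T/2.
\end{equation}

By symmetry we take $t>0$. Put $z_t=\pi\gamma(t)$. Since $\alpha\gamma(t)\ge ct$, it suffices to prove $\alpha(z_t)\le ct/2$. Note that $d(z_t,y_0)\le2t+2$. So for $T/2\le t\le T$ we have $z_t\in Y(h)$, and $\alpha(z_t)\le3\le ct/2$.

Suppose the inequality holds for some $t\ge T/2$, and that $\gamma(2t)$ is defined. Let $m$ be the median of $z_t$, $\gamma(t)$ and $z_{2t}$. By Item 2 of Proposition \ref{Gates},
$$d(z_t,m)\le\tfrac12\eta\,d(z_t,z_{2t})+17\le\eta(3t+2)+17<ct/2.$$
The last inequality follows from the choice of $R$. Since $\alpha$ preserves medians,
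$$\min\{ct,\alpha(z_{2t})\}\le\alpha(m)\le\alpha(z_t)+d(z_t,m)<ct.$$
Thus $\alpha(z_{2t})<ct$, which is the inequality for $2t$. This proves \eqref{Escape}.

Follow $\gamma$ by an edge path in $K$ from $a$ to $b$, with vertices within $1$ of $\gamma(t)$ at a sequence of times that includes $\pm T$. By \eqref{Escape}, only edges between the times $-T$ and $T$ can lie in $c_W$. Such an edge lies in $c_W$ exactly when $h$ separates its ends. The vertices at times $\pm T$ are on opposite sides of $h$. So the path has an odd number of edges in $c_W$, and the wall of $W$ separates $a$ from $b$.

Finally, $W$ passes within $1$ of $\gamma(0)$, and by \eqref{Escape} it does not do so at any other chosen time. So the chosen times give distinct walls.
\end{proof}

\paragraph{Step 4.}
We pass to the dual cube complex.

\begin{proof}[Proof of Theorem \ref{HigherRank}]
The family of walls is $G$-invariant and has finitely many orbits. Each edge of $K$ lies in a bounded number of the $c_W$. So $G$ acts on the dual CAT(0) cube complex \cite{CN,Nica}, in which the distance between points of $Y$ is the number of walls separating them. By Proposition \ref{Separation}, orbit maps are quasi-isometric embeddings.

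There are finitely many orbits of sheets, so the stabilizer of the wall of $W$ acts on $W\subset Y$ with finitely many orbits. By Item 3 of Proposition \ref{Gates}, it is finitely generated and undistorted.

If $G$ is hyperbolic, these stabilizers are quasiconvex. By Sageev's theorem \cite{Sageev,HW}, a hyperbolic group acts cocompactly on the cube complex dual to finitely many orbits of walls whose stabilizers are quasiconvex and act cocompactly on their coboundaries. This completes the proof.
\end{proof}

Together with Agol's theorem \cite{Agol}, this gives

\begin{cor}
A hyperbolic group acting geometrically on a connected, locally polytopal median space of finite rank is virtually special. In particular, it is linear and residually finite.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).

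\bibitem{BBS} M. Bestvina, K. Bromberg and M. Sageev, \emph{Topological median algebra structures on ER homology manifolds I: local cubulation}, arXiv:2512.09875.

\bibitem{BF} M. Bestvina and M. Feighn, \emph{Stable actions of groups on real trees}, Invent. Math. 121 (1995).

\bibitem{Bow18} B. Bowditch, \emph{Large-scale rigidity properties of the mapping class groups}, Pacific J. Math. 293 (2018).

\bibitem{Bow24} B. Bowditch, \emph{Median algebras}, monograph, 2024.

\bibitem{CK} M. Casals-Ruiz and I. Kazachkov, \emph{Limit groups over partially commutative groups and group actions on real cubings}, Geom. Topol. 19 (2015).

\bibitem{CD} I. Chatterji and C. Dru\c tu, \emph{Median geometry for spaces with measured walls and for groups}, arXiv:1708.00254.

\bibitem{CDH} I. Chatterji, C. Dru\c tu and F. Haglund, \emph{Kazhdan and Haagerup properties from the median viewpoint}, Adv. Math. 225 (2010).

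\bibitem{CN} I. Chatterji and G. Niblo, \emph{From wall spaces to CAT(0) cube complexes}, Internat. J. Algebra Comput. 15 (2005).

\bibitem{Dunwoody} M. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985).

\bibitem{FioTits} E. Fioravanti, \emph{The Tits alternative for finite rank median spaces}, Enseign. Math. 64 (2018).

\bibitem{FioRoller} E. Fioravanti, \emph{Roller boundaries for median spaces and algebras}, Algebr. Geom. Topol. 20 (2020).

\bibitem{GLP} D. Gaboriau, G. Levitt and F. Paulin, \emph{Pseudogroups of isometries of $\R$ and Rips' theorem on free actions on $\R$-trees}, Israel J. Math. 87 (1994).

\bibitem{Guirardel} V. Guirardel, \emph{C\oe ur et nombre d'intersection pour les actions de groupes sur les arbres}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem{Hagen} M. Hagen, \emph{Cocompactly cubulated crystallographic groups}, J. Lond. Math. Soc. 90 (2014).

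\bibitem{HW} G. C. Hruska and D. Wise, \emph{Finiteness properties of cubulated groups}, Compos. Math. 150 (2014).

\bibitem{Messaci} M. L. Messaci, \emph{Isometric actions on locally compact finite rank median spaces}, arXiv:2309.10760.

\bibitem{MS} J. Morgan and P. Shalen, \emph{Degenerations of hyperbolic structures II: measured laminations in 3-manifolds}, Ann. of Math. 127 (1988).

\bibitem{Nica} B. Nica, \emph{Cubulating spaces with walls}, Algebr. Geom. Topol. 4 (2004).

\bibitem{Roller} M. Roller, \emph{Poc sets, median algebras and group actions}, Habilitationsschrift, Regensburg, 1998; arXiv:1607.07747.

\bibitem{Sageev} M. Sageev, \emph{Codimension-1 subgroups and splittings of groups}, J. Algebra 189 (1997).

\end{thebibliography}

\end{document}
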